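\documentclass[a4paper,reqno]{amsart}
\usepackage[text={5.2in,8in},centering]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Const}{Const}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DZ}{\mathbb{Z}}
\newcommand{\DR}{\mathbb{R}}
\newcommand{\DT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Lam}{\Lambda}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\Thinf}{\Theta^{(\infty)}}
\newcommand{\USR}{\textup{\textbf{(USR)}}}
\newcommand{\DIV}{\textup{\textbf{(DIV)}}}
\newcommand{\ENT}{\textup{\textbf{(ENT)}}}

\begin{document}

\title[Localization for generic `haarsh' potentials]
{Localization for generic `haarsh' potentials:\\ a short proof and a correction}
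\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chulaevsky's theorem on spectral and uniform
dynamical localization, at every phase, for lattice Schr\"odinger operators
with generic `haarsh' potentials. The proof follows the peaks of a single
eigenfunction and uses no Green functions. It gives all the conclusions of the
theorem under a bound on the number of codings of finite orbits. This bound
follows from the original hypotheses for rotations, skew shifts and all other
affine actions, and for arbitrary actions when the lattice or the torus is
one-dimensional. It cannot be omitted: we show by an example that the theorem
is false in the generality in which it was stated.
\end{abstract}
\maketitle

\section{Introduction. Statement of the results.}

This paper concerns the lattice Schr\"odinger operators
\begin{equation}\label{eq:H}
H(\om;\theta)=\Delta+gV(\,\cdot\,;\om;\theta),\qquad
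V(x;\om;\theta)=v(T^x\om;\theta),\quad x\in\DZ^d,
\end{equation}
in $\ell^2(\DZ^d)$. Here $g>0$ is large, $T$ is an action of $\DZ^d$ on the
torus $\Om=\DT^\nu$, and the hull $v$ depends on an infinite family $\theta$
of parameters. We write $\|x\|$ for the max-norm, $|x|$ for the $\ell^1$-norm,
and\footnote{If neighbors are defined by the max-norm, the proof of
Theorem~\ref{thm:main} is the same, with $3^d$ in place of $2d$.}
$(\Delta f)(x)=\sum_{|y-x|=1}f(y)$. Further,
$\Lam_L(u)=\{x:\|x-u\|\le L\}$, the restriction $\one_\Lam H\one_\Lam$ of $H$
to $\ell^2(\Lam)$ is denoted by $H_\Lam$, and $\Sigma(\cdot)$ is the spectrum.

Localization for quasi-periodic potentials was proved by Sinai \cite{Sin87}
and by Fr\"ohlich, Spencer and Wittwer \cite{FSW90} for cosine-like hulls, and
by Bourgain and Goldstein \cite{BG00} for analytic ones. Chulaevsky
\cite{C09} considered discontinuous hulls with random coefficients. He stated
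that, outside a set of parameters of measure $O(g^{-1})$, spectral and uniform
dynamical localization hold for \emph{every} $\om$. The current version of
\cite{C09} refers for most proofs to \cite{C14}. That paper treats a closely
related model by Multi-Scale Analysis (MSA), with the weaker bound
$e^{-c\sqrt{\ln g}}$ on the excluded measure; it also deals with unimodality
of eigenfunctions and simplicity of the spectrum, which we do not discuss.
A KAM approach to a related model is given in \cite{C24}.

\subsection{Haarsh expansions}

For $n\ge1$, let $\cC_n=\{C_{n,k}:1\le k\le 2^{\nu n}\}$ be the partition of
$\Om$ into the dyadic cubes $\prod_i[2^{-n}(l_i-1),2^{-n}l_i)$. The hull
introduced in \cite{C09} is
\begin{equation}\label{eq:v}
v(\om;\theta)=\sum_{n\ge1}a_n\sum_k\theta_{n,k}\one_{C_{n,k}}(\om),
\qquad a_n=2^{-2bn^2},\quad b\ge 3d.
\end{equation}
The coefficients $\theta_{n,k}$ are independent and uniformly distributed in
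$[-1,1]$, on a probability space $(\Theta,\mu)$. We call $n$ the
\emph{generation} of $\theta_{n,k}$.

\subsection{Conditions on the dynamical system}

The hypotheses of \cite{C09} are uniformly slow returns and polynomial
divergence of trajectories: for some $A,C,A',C'>0$ and all $\om,\om'\in\Om$,
\begin{align*}
&\USR &\dist(T^x\om,T^y\om)&\ge 4C\|x-y\|^{-A}, & x&\ne y,\\
&\DIV &\dist(T^x\om,T^x\om')&\le C'\|x\|^{A'}\dist(\om,\om'), & x&\ne0,
\end{align*}
where the distance on $\Om$ is induced by the max-norm.

The purpose of \DIV{} is to reduce the continuum of phases to a small number
of cases. What has to be counted is the following. The \emph{$(n,L)$-word} of
$\om$ is the map $\Lam_L(0)\to\cC_n$ sending $x$ to the cube which contains
$T^x\om$. Let $N(n,L)$ be the number of $(n,L)$-words of all the points of
$\Om$. We shall use the entropy-type condition
\[
\ENT\qquad \exists\,\kappa<\infty\quad\forall\, n,L\ge1\qquad
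N(n,L)\le e^{\kappa(n+L)}.
\]

\begin{lemma}\label{lem:words}
\DIV{} implies \ENT{}, with $\kappa=\kappa(A',C',d,\nu)$, in each of the
following cases:
\begin{enumerate}[\rm(i)]
\item the maps $T^x$ are affine (e.g., rotations or skew shifts), with any $d$
and $\nu$;
\item $\nu=1$, with any $d$;
\item $d=1$, with any $\nu$.
\end{enumerate}
\end{lemma}

Case (i) contains all the examples proposed in \cite{C09}.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $T$ satisfy \USR{} and \ENT{}. For every $g\ge g_0(A,C,\kappa,b,d,\nu)$
there is a set $\Thinf(g)\subset\Theta$ with
$\mu\{\Thinf(g)\}\ge 1-g^{-1}$ such that the following holds, with
$m=\frac15\ln g$, for all $\theta\in\Thinf(g)$ and all $\om\in\Om$.
\begin{enumerate}[\rm(A)]
\item The spectrum of $H(\om;\theta)$ is pure point, and every eigenfunction
$\psi_j$ has a center $x_j\in\DZ^d$ such that
\begin{equation}\label{eq:decay}
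|\psi_j(x)|\le|\psi_j(x_j)|\,e^{-m(\|x-x_j\|-80)},\qquad x\in\DZ^d.
\end{equation}
In particular, $|\psi_j(x)|\le C_j(\om;\theta)e^{-m\|x\|}$.
\item For every bounded Borel function $f$ and all $x,y$ with
$\|x-y\|\ge L^*:=644$,
\[
|\langle\delta_x\,|\,f(H(\om;\theta))\,|\,\delta_y\rangle|
\le e^{-m\|x-y\|/2}\,\|f\|_\infty .
\]
\end{enumerate}
\end{theorem}

These are all the conclusions of \cite[Theorem 1.1]{C09}, including the bound
on the measure, with explicit $m$ and $L^*$. The hypotheses differ in one
point: \cite{C09} assumes \USR{} and \DIV{} only. In the cases listed in
Lemma~\ref{lem:words} we recover that statement in full. We do not prove it
for all actions satisfying \USR{} and \DIV{}, because in that generality it is
false.

\begin{theorem}\label{thm:example}
Let $d=\nu=4$. There are an action $T$ which preserves the Haar measure, is
ergodic, and satisfies \USR{} and \DIV{}, a point $\om_*\in\Om$, and a set
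$\Theta_*$ with $\mu\{\Theta_*\}>0$, such that for all $\theta\in\Theta_*$ and
all $g\ge 1000/a_1$
\[
\limsup_{\|x-y\|\to\infty}\ \sup_{\|f\|_\infty\le1}
|\langle\delta_x\,|\,f(H(\om_*;\theta))\,|\,\delta_y\rangle|
\ge\frac1{20\,(ga_1)^2}.
\]
\end{theorem}

Since $\Theta_*$ does not depend on $g$, it meets every set of measure
$1-O(g^{-1})$ once $g$ is large. Thus (B) fails for this action, even if $m>0$
and $L^*$ are allowed to depend on $g$, $\theta$ and $\om$. We leave open
whether the spectral assertion of \cite{C09} alone holds under \USR{} and
\DIV{}.

\subsection{The method and its sources}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:sep}
and~\ref{sec:decay}. Section~\ref{sec:words} contains the proof of
Lemma~\ref{lem:words}, and Section~\ref{sec:example} that of
Theorem~\ref{thm:example}; neither is needed for Theorem~\ref{thm:main}.

Section~\ref{sec:sep} is a union bound. Its ingredients are Chulaevsky's
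\cite{C09,C12,C14}: truncate the hull, reduce to finitely many matrices, and
apply a Wegner bound in one generation of the coefficients. Gaining
probability from more than two simultaneous resonances is also a familiar
device, cf.\ \cite{C12}. Here it is used once, to reach the measure
$1-g^{-1}$.

The simplification is in Section~\ref{sec:decay}. We show that a solution of
$H\psi=E\psi$ is dominated by its peaks, and that a cube around an isolated
peak is resonant. A short induction then confines all peaks to one bounded
set. This replaces the initial estimate on Green functions, the iteration of
the resolvent inequality around singular cubes, and the passage from Green
functions to eigenfunctions. From the MSA \cite{FMSS85,DK89} we keep the
exclusion of double resonances and the slowly decreasing decay rates. Green
functions are also avoided, by different means, by Elgart and Klein
\cite{EK16}, and local maxima of eigenfunctions are central to the work of
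Jitomirskaya and Liu \cite{JL18}. Lemma~\ref{lem:dom} is the argument of
Ekeland's variational principle \cite{Ek74}. The deduction of (B) from (A) is
standard, cf.\ \cite{RJLS96}.

\section{Partitions and the number of words}\label{sec:words}

\begin{proof}[Proof of Lemma~\ref{lem:words}]
(i) Write $T^x\om=M_x\om+\beta_x$. By \DIV{}, the entries of $M_x$ are
$O(L^{A'})$ for $x\in\Lam_L(0)$. The word of $\om\in[0,1)^\nu$ is determined
by the position of $\om$ relative to the hyperplanes
$(M_x\om+\beta_x)_i=2^{-n}j$, $j\in\DZ$. Only $h=O(2^nL^{A'+d})$ of them meet
the unit cube, and $h$ hyperplanes divide $\DR^\nu$ into $O(h^\nu)$ faces of
all dimensions.

(ii) The maps $T^x$ are homeomorphisms of the circle. The preimages of the
points $2^{-n}j$ under $T^x$, $x\in\Lam_L(0)$, divide it into at most
$2^n(2L+1)^d$ points and as many open arcs. The word is constant on each arc.

(iii) By \DIV{}, $\Om$ can be covered by $O((2^nL^{A'})^\nu)$ sets whose images
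under $T^x$, $|x|\le L$, have diameter less than $2^{-n}$. Each image meets at
most $3^\nu$ cubes of $\cC_n$, so each set contributes at most $3^{\nu(2L+1)}$
words.
\end{proof}

For $d\ge2$ the last argument produces a factor $e^{O(L^d)}$, which is too
large. A set that stays small under the dynamics can still be cut by the
discontinuities of the hull at many different times. Section~\ref{sec:example}
exploits this.

\section{Separation of the spectra of finite cubes}\label{sec:sep}

Recall that $m=\frac15\ln g$, and set
\[
\eps_0=2d\,e^{2m},\qquad \eps_\ell=e^{-m\ell/160}\quad(\ell\ge1).
\]
A cube $\Lam=\Lam_\ell(x)$, $\ell\ge0$, is called \emph{$E$-resonant} if
$\dist(E,\Sigma(H_\Lam))\le\eps_\ell$. In particular, a site $x$ is
$E$-resonant if $|gV(x)-E|\le 2de^{2m}$. The aim of this section is the
following statement.

\begin{lemma}\label{lem:sep}
Assume \USR{} and \ENT{}. For large $g$ there is a set $\Thinf(g)$ of measure
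at least $1-g^{-1}$ such that for all $\theta\in\Thinf(g)$, $\om\in\Om$ and
$E\in\DR$:
\begin{enumerate}
\item[\rm(S1)] no cube of radius $400$ contains three $E$-resonant sites;
\item[\rm(S2)] if $\ell\ge1$ and $2\ell<\|x-y\|\le\ell^3$, then
$\Lam_\ell(x)$ and $\Lam_\ell(y)$ are not both $E$-resonant.
\end{enumerate}
\end{lemma}

We need a crude form of Wegner's bound \cite{W81}, which we prove by
Stollmann's diagonal shift \cite{St00}.

\begin{lemma}\label{lem:Wegner}
Let $M$ be a real symmetric $q\times q$ matrix, let $a,s>0$ and $E\in\DR$, and
let $\xi$ be uniformly distributed in $[-1,1]^q$. Then $M+a\diag\xi$ has an
eigenvalue in $[E-s,E+s]$ with probability at most $q^2s/a$.
\end{lemma}

\begin{proof}
Write $\xi=\xi'+t(1,\dots,1)$, with $\xi'$ on one of the $q$ faces
$\{\xi_i=-1\}$. Each face has area $2^{q-1}$, and the Jacobian is $1$. For
fixed $\xi'$ each of the $q$ eigenvalues is an affine function of $t$ with
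slope $a$, so the relevant $t$ form a set of length at most $2qs/a$. The
probability is therefore at most $2^{-q}\cdot q2^{q-1}\cdot 2qs/a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
We treat each $\ell\ge0$ separately. Put $(J,D)=(3,800)$ if $\ell=0$, and
$(J,D)=(2,3\ell^3)$ if $\ell\ge1$. It suffices to exclude those $\theta$ for
which, for some $\om$ and $E$, there are $J$ disjoint $E$-resonant cubes
$\Lam_\ell(x_1),\dots,\Lam_\ell(x_J)$ whose union has diameter at most $D$.

Let $n_0\ge1$ be the least integer with $2^{-n_0}<4CD^{-A}$, and let
\[
n=n_0+\big\lceil\sqrt{(\ell+1)\ln g}\,\big\rceil,\qquad q=(2\ell+1)^d .
\]
The sum $v_n$ of the first $n$ generations in \eqref{eq:v} is constant on the
cubes of $\cC_n$, and
\begin{equation}\label{eq:trunc}
g\|v-v_n\|_\infty\le g\sum_{i>n}a_i\le ge^{-n^2}\le g^{-\ell}\le\eps_\ell .
\end{equation}
Each $(n,\ell)$-word $w$ thus defines a $q\times q$ matrix
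$H_w(\theta)=\Delta_{\Lam_\ell(0)}+gv_n(w(\cdot);\theta)$. Given $J$ cubes as
above, let $w_i$ be the word of $T^{x_i}\om$. By \USR{} and \eqref{eq:trunc},
respectively,
\begin{enumerate}[(a)]
\item the $Jq$ cubes $w_i(z)$, $z\in\Lam_\ell(0)$, lie in distinct elements of
$\cC_{n_0}$;
\item $\dist(\Sigma(H_{w_1}),\Sigma(H_{w_i}))\le4\eps_\ell$ for $2\le i\le J$.
\end{enumerate}
These properties no longer involve $\om$ or $E$.

Fix any $J$ words satisfying (a), and condition on all generations other than
$n_0$. The matrices $H_{w_i}$ are then independent and of the form considered
in Lemma~\ref{lem:Wegner}, with $a=ga_{n_0}$. Condition also on $H_{w_1}$ and
apply that lemma at each of its $q$ eigenvalues. Summing over the words, we
see that the event that some $J$ words satisfy (a) and (b) has measure at most
\[
p_\ell=N(n,\ell)^J\left(\frac{4q^3\eps_\ell}{ga_{n_0}}\right)^{J-1}.
\]
We define $\Thinf(g)$ as the complement of the union of these events.

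We have $n_0=O(\ln(\ell+2))$, hence $q^3/a_{n_0}=e^{O(\ell+1)}$. Using
$N(n,0)=2^{\nu n}$ and \ENT{}, we find a constant $K=K(A,C,\kappa,b,d,\nu)$
such that, for $g\ge e$,
\[
p_0\le g^{-6/5}e^{K\sqrt{\ln g}},\qquad
p_\ell\le g^{-1}\Big(g^{-1/800}e^{K\sqrt{\ln g}}\Big)^{\ell}\quad(\ell\ge1).
\]
Hence $\sum_{\ell\ge0}p_\ell=o(g^{-1})$ as $g\to\infty$.
\end{proof}

\section{Decay of eigenfunctions}\label{sec:decay}

This section is deterministic. We assume only that $H$ satisfies (S1) and
(S2), and that $m$ is large depending on $d$.

\subsection{Peaks}

Fix a nonzero, polynomially bounded solution $\psi$ of $H\psi=E\psi$, with
$E\in\DR$. For $s\in[1,2]$, define the set of \emph{$s$-peaks} of $\psi$ by
\[
P_s=\big\{x\in\DZ^d:\ |\psi(y)|\le e^{sm\|y-x\|}|\psi(x)|
\ \text{ for all } y\in\DZ^d\big\}.
\]
Clearly $P_t\subset P_s$ for $t\le s$, and $\psi$ does not vanish at a peak.

\begin{lemma}\label{lem:dom}
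For every $z\in\DZ^d$ there is $p\in P_s$ with
$|\psi(z)|\le e^{-sm\|z-p\|}|\psi(p)|$.
\end{lemma}

\begin{proof}
The function $y\mapsto e^{-sm\|z-y\|}|\psi(y)|$ tends to zero at infinity. Let
it attain its maximum at $p$. Then for all $y$
\[
|\psi(y)|\le e^{sm(\|z-y\|-\|z-p\|)}|\psi(p)| .
\]
The triangle inequality gives $p\in P_s$, and the choice $y=z$ gives the
required bound.
\end{proof}

\begin{lemma}\label{lem:shell}
Let $1\le t<s\le2$, let $\ell\ge1$ be an integer, and let $x\in P_t$. Suppose
that no $p\in P_s$ lies in the shell
\[
\frac{\ell}{4}<\|p-x\|\le\frac{5\ell}{s-t}.
\]
Then $\dist(E,\Sigma(H_\Lam))\le e^{-m\ell/4}$ for every cube
$\Lam\supset\Lam_\ell(x)$.
\end{lemma}

\begin{proof}
Let $\ell\le\|z-x\|\le\ell+1$. Take $p\in P_s$ from Lemma~\ref{lem:dom} and
put $r=\|p-x\|$. Since $x\in P_t$,
\[
|\psi(z)|\le e^{m(tr-s\|z-p\|)}|\psi(x)| .
\]
By hypothesis there are only two cases:
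\[
tr-s\|z-p\|\le
\begin{cases}
sr-s(\ell-r)\le-\ell/2, & \text{if } r\le\ell/4,\\
tr-s(r-2\ell)\le-5\ell+4\ell, & \text{if } r>5\ell/(s-t).
\end{cases}
\]
In both, $|\psi(z)|\le e^{-m\ell/2}|\psi(x)|$.

Now let $\phi=\one_{\Lam_\ell(x)}\psi$, so that $\|\phi\|_2\ge|\psi(x)|>0$. The
function $(H-E)\phi=[\Delta,\one_{\Lam_\ell(x)}]\psi$ is supported on the
sites $z$ just considered and involves only the values of $\psi$ at those
sites. Therefore, for large $m$,
\[
\|(H_\Lam-E)\phi\|_2\le 2d\,(2\ell+3)^{d/2}e^{-m\ell/2}|\psi(x)|
\le e^{-m\ell/4}\|\phi\|_2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cluster}
Any two points of $P_1$ are at distance at most $80$.
\end{lemma}

\begin{proof}
Put $s_k=1+1/k$. Since $P_1\subset P_{s_k}$, it suffices to prove for all
$k\ge2$ that
\begin{equation}\label{eq:ind}
\|x-y\|\notin\big(80,(20k)^3\big]\qquad\text{for all } x,y\in P_{s_k}.
\end{equation}

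Let $k=2$. Every $p\in P_2$ is an $E$-resonant site, because
\[
|gV(p)-E|\,|\psi(p)|=|(\Delta\psi)(p)|\le 2de^{2m}|\psi(p)|.
\]
If $x\in P_{3/2}\subset P_2$, then by (S1) the cube $\Lam_{400}(x)$ contains at
most one other point of $P_2$. So one of the shells $\frac14<\|p-x\|\le10$ and
$10<\|p-x\|\le400$ misses $P_2$. Lemma~\ref{lem:shell} applies with
$t=\frac32$, $s=2$ and with $\ell=1$ or $\ell=40$. As $e^{-m/4}=\eps_{40}$,
the cube $\Lam_{40}(x)$ is $E$-resonant in either case. Now (S2) with
$\ell=40$ gives \eqref{eq:ind}.

Assume \eqref{eq:ind} for some $k\ge2$, and let $\ell=160k$. Then
\[
\frac\ell4\ge80,\qquad \frac{5\ell}{s_k-s_{k+1}}=800k^2(k+1)\le(20k)^3 .
\]
By Lemma~\ref{lem:shell}, $\Lam_\ell(x)$ is $E$-resonant for every
$x\in P_{s_{k+1}}\subset P_{s_k}$. Hence distances between points of
$P_{s_{k+1}}$ avoid $(2\ell,\ell^3]$ by (S2), and they avoid $(80,(20k)^3]$ by
\eqref{eq:ind}. These two intervals cover $(80,(20(k+1))^3]$.
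\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $\theta$ in the set $\Thinf(g)$ of Lemma~\ref{lem:sep}, and any $\om$.

(A) Let $\psi$ be as above. By Lemmas~\ref{lem:dom} and~\ref{lem:cluster},
$P_1$ is nonempty and finite. Let $\hat x$ maximize $|\psi|$ on $P_1$. The same
two lemmas give
\[
|\psi(z)|\le\max_{p\in P_1}e^{-m\|z-p\|}|\psi(p)|
\le e^{-m(\|z-\hat x\|-80)}|\psi(\hat x)|,\qquad z\in\DZ^d.
\]
This is \eqref{eq:decay}, and it shows that $\psi\in\ell^2(\DZ^d)$.

We now use the Shnol--Berezanskii theorem (see \cite[Section 7]{K08}): for a
lattice Schr\"odinger operator with bounded potential, the equation
$H\psi=E\psi$ has a nonzero polynomially bounded solution for almost every $E$
with respect to the spectral measure. All such $E$ have just been shown to be
eigenvalues. There are countably many of them, so the spectrum is pure point.

(B) Let $(\psi_j)$ be an orthonormal eigenbasis, with centers $x_j$. Group the
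eigenfunctions by their centers, and use \eqref{eq:decay} together with
$\sum_j|\psi_j(p)|^2=1$:
\begin{align*}
\sum_j|\psi_j(x)\psi_j(y)|
&\le e^{160m}\sum_{p\in\DZ^d}e^{-m(\|x-p\|+\|y-p\|)}
   \sum_{j:\,x_j=p}|\psi_j(p)|^2\\
&\le e^{160m-\frac34m\|x-y\|}\sum_{p\in\DZ^d}e^{-\frac14m\|x-p\|}
\le e^{161m-\frac34m\|x-y\|}.
\end{align*}
For $\|x-y\|\ge644$ this is at most $e^{-m\|x-y\|/2}$. Finally,
$|\langle\delta_x|f(H)|\delta_y\rangle|
\le\|f\|_\infty\sum_j|\psi_j(x)\psi_j(y)|$. \qed

\section{Failure of uniform localization under (USR) and (DIV) alone}
\label{sec:example}

Here we prove Theorem~\ref{thm:example}. We first construct an orbit which runs
so close to the discontinuities of the hull that it displays every finite
pattern of three symbols on a lattice hyperplane. We then use one symbol to
create two distant wells, and another to tune them into resonance.

The first step is in the spirit of the model sets of positive entropy
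\cite{JLO19}. The second uses the sensitivity of a double well to remote
perturbations \cite{JMS81}, with switches resembling the free sites of
\cite{BK05}.

\subsection{An auxiliary flow}

The next lemma serves only to make the Haar measure ergodic. The flow has a
degenerate rest point, as in the examples of Kochergin \cite{Ko75}.

\begin{lemma}\label{lem:flow}
There is a smooth, area-preserving, ergodic flow $S_s$ on $\DT^2$ with
$S_s(0)=0$ and $\|DS_s\|_\infty\le\Const(1+|s|)^5$.
\end{lemma}

\begin{proof}
Take the flow of $X(u)=(\sin^2\pi u_2,\sqrt2\sin^2\pi u_1)$. This field is
divergence-free and vanishes only at $0$. The change of variables
$u_i'=u_i-(2\pi)^{-1}\sin2\pi u_i$ is a homeomorphism of $\DT^2$ which
preserves null sets in both directions, and $\sqrt2\,u_1'-u_2'$ is constant
along the lifted orbits. In the new variables, each line of slope $\sqrt2$
missing $0$ is invariant and has no rest point, so it is a single orbit.
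Ergodicity thus follows from that of the linear flow.

Let $\rho(s)$ be the Euclidean speed along an orbit other than $\{0\}$. There
$\|DX\|\le\Const\rho^{1/2}$, so $|\rho'|\le\Const\rho^{3/2}$. Hence
$\rho^{-1/2}$ is Lipschitz and bounded away from zero, uniformly over the
orbits, and $\rho(s)/\rho(s')\le\Const(1+|s-s'|)^2$. In oriented orthonormal
frames whose first vector points along $X$, the matrix $DS_s$ is triangular,
with diagonal entries $(\rho(s)/\rho(0))^{\pm1}$. Write $DS_{\pm k}$ as a
product of $k$ bounded triangular matrices $DS_{\pm1}$. Its off-diagonal entry
is a sum of $k$ terms, each of them $O(k^2\cdot k^2)$. This gives the bound for
integer $s$, hence for all $s$. It extends to $u=0$ by continuity.
\end{proof}

\subsection{The dynamical system}

Write $\om=(t,u)\in\DT^2\times\DT^2$. With $\gamma=2^{1/4}$, set for
$z\in\DZ^4$
\[
\alpha(z)=(z_1\gamma+z_2\gamma^2+z_3\gamma^3,\ z_4\gamma)\in\DT^2,\qquad
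T_0^z(t,u)=\big(t+\alpha(z),\,S_{z_1+\sqrt2z_2}u\big).
\]
A nonzero element of $\DZ[\gamma]$ has algebraic norm at least $1$ in modulus,
whence
$\dist(\alpha(z),0)\ge\Const\|z\|^{-3}$ for $z\ne0$. The action $T_0$ is
ergodic: invariance under the basis vectors $e_3,e_4$ makes a function
independent of $t$, and invariance under $e_1,e_2$ then makes it invariant
under $S_s$ for a dense set of $s$. For a Lipschitz map $h:\DT^2\to\DR^2$, let
\[
\Phi(t,u)=(t,u+h(t)),\qquad T^z=\Phi\circ T_0^z\circ\Phi^{-1}.
\]
The map $\Phi$ is bi-Lipschitz, preserves the Haar measure and does not change
$t$. So $T$ is measure-preserving and ergodic, and satisfies \USR{} and \DIV{}.

It remains to choose $h$. Let $\Pi=\{z\in\DZ^4:z_4=0\}$. A \emph{pattern} is a
function $\sigma:\DZ^4\to\{0,1,2\}$ supported on a finite subset of $\Pi$. Let
$\sigma_1,\sigma_2,\dots$ list every pattern infinitely often. Choose integers
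$n_j$ such that the fractional parts $r_j$ of $\frac12+n_j\gamma$ strictly
decrease to $0$, and put $t_j=(0,r_j)$. The sets
\[
F_i=(\DT^1\times\{0\})\cup\{t_j+\alpha(z):\ j\ge1,\ \sigma_j(z)=i\},
\qquad i=1,2,
\]
are closed. They do not contain $\alpha(z)$ for $z\notin\Pi$, since then
$z_4\gamma$ differs modulo $1$ from $0$ and from every $r_j$. Put
\[
h_i(t)=-\eta\dist(t,F_i),\quad i=1,2,\qquad
\om_*=\Phi\big((0,\tfrac12),0\big),
\]
where $\eta\in(0,1)$ is chosen so that the countably many numbers
$h_i(\alpha(z))$, $z\notin\Pi$, are all irrational.

Finally, consider the first generation coefficients of the cubes whose
$u$-projection is
\begin{equation}\label{eq:squares}
[\tfrac12,1)^2,\qquad [0,\tfrac12)\times[\tfrac12,1),\qquad
[\tfrac12,1)\times[0,\tfrac12).
\end{equation}
Let $\Theta_*$ be the event that they lie within $10^{-3}$ of $0$, $\frac14$
and $1$, respectively. Clearly $\mu\{\Theta_*\}>0$. From now on
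$\theta\in\Theta_*$ and $\lam:=ga_1\ge1000$.

\begin{lemma}\label{lem:patterns}
There are a potential $U$ with $\|U\|_\infty\le\lam/500$, and numbers
$w_z,W_z$, $z\in\Pi$, with $|w_z-\lam/4|\le\lam/100$ and
$|W_z-\lam|\le\lam/100$, such that for every pattern $\sigma$ the operator
\[
H^\sigma=\Delta+U+\sum_{\sigma(z)=1}w_z\one_{\{z\}}
+\sum_{\sigma(z)=2}W_z\one_{\{z\}}
\]
is a strong limit of translates of $H(\om_*;\theta)$.
\end{lemma}

\begin{proof}
Fix $z$, let $j\to\infty$ with $\sigma_j=\sigma$, and consider the points
\[
T^{z+n_je_4}\om_*=\big(t_j+\alpha(z),\,h(t_j+\alpha(z))\big).
\]
Their first coordinate is constant, and the second converges to $z_4\gamma$
from the right. If $z\notin\Pi$, each $h_i$ converges to the irrational number
$h_i(\alpha(z))\in(-\frac12,0)$. If $z\in\Pi$, then $t_j+\alpha(z)\in F_i$
exactly when $\sigma(z)=i$, because the $r_j$ are distinct and $\alpha$ is
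injective. So $h_i$ equals $0$ if $\sigma(z)=i$, and otherwise tends to $0$
through strictly negative values.

In all cases, for each $n$, the points eventually stay in one cube of $\cC_n$,
which depends only on $n$, $z$ and $\sigma(z)$. Hence
$gV(z+n_je_4;\om_*;\theta)$ converges to a number $U_{\sigma(z)}(z)$. For $n=1$
and $\sigma(z)=0,1,2$, the $u$-projection of the cube is the corresponding
square in \eqref{eq:squares}. As $\sum_{n\ge2}a_n\le10^{-3}a_1$, the values of
$U_0,U_1,U_2$ are within $\lam/500$ of $0,\lam/4,\lam$. Take $U=U_0$,
$w=U_1-U_0$ and $W=U_2-U_0$.
\end{proof}

\subsection{Tuning two wells into resonance}

For a finite set $Q\subset\Pi$ and $E\in I:=[0.9\lam,1.1\lam]$, put
\[
H^Q=\Delta+U+\sum_{z\in Q}w_z\one_{\{z\}},\qquad G_Q=(E-H^Q)^{-1},
\]
and define the \emph{detuning} of a site $x\in\Pi$ by
\[
D_Q(x)=W_x^{-1}-G_Q(x,x).
\]
We have $\|H^\varnothing\|\le\lam/100$ and $\|H^Q\|\le0.27\lam$, so
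$\|G_Q\|\le(0.63\lam)^{-1}<1$. The diagonal entries of $E-H^Q$ lie in
$[\lam/2,2\lam]$. Expanding $G_Q$ in powers of $\Delta$ gives a sum over paths
with positive weights, whence
\begin{equation}\label{eq:G}
(2\lam)^{-|x-z|-1}\le G_Q(x,z)\le(16/\lam)^{|x-z|}.
\end{equation}
Positivity and the equation $G_Q(E-H^Q)=1$ give
\begin{equation}\label{eq:Harnack}
G_Q(x,z')\ge(2\lam)^{-1}G_Q(x,z)\qquad\text{if }|z-z'|=1 .
\end{equation}
Adding a new site $z$ to $Q$ is a rank one perturbation, which increases
$G_Q(x,x)$ by $w_zG_Q(x,z)^2/(1-w_zG_Q(z,z))$. Since $0<w_zG_Q(z,z)<\frac12$,
\begin{equation}\label{eq:flip}
\tfrac15\lam\,G_Q(x,z)^2\le D_Q(x)-D_{Q\cup\{z\}}(x)\le\lam\,G_Q(x,z)^2 .
\end{equation}

\begin{lemma}\label{lem:tune}
There are sites $x,y\in\Pi$ arbitrarily far apart, an energy $E\in I$ and a
finite set $Q\subset\Pi\setminus\{x,y\}$ such that $|D_Q(x)|$ and $|D_Q(y)|$
are both at most $G_Q(x,y)$.
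\end{lemma}

\begin{proof}
Put $c=1/(20\lam^2)$ and fix $\eps>0$ so small that
\begin{equation}\label{eq:eps}
\eps(1-c)^k<\lam\,(2\lam)^{-2\sqrt k-4}\qquad\text{for all }k\ge0 .
\end{equation}
The number $G_\varnothing(x,x)$ lies between $(E\pm\lam/100)^{-1}$, so
$D_\varnothing(x)$ vanishes at some energy $E_x\in I$. Since $I$ is compact,
there are $x,y\in\DZ e_1$, with $R=|x-y|$ as large as we wish, such that
$0\le E_y-E_x\le\eps$. Fix $E=E_y$. The derivative of $D_\varnothing(x)$ with
respect to the energy is $\|G_\varnothing\delta_x\|^2\in[0,1]$, so
\[
D_\varnothing(y)=0,\qquad 0\le D_\varnothing(x)\le\eps .
\]

List the points of $x+\DZ e_2+\DZ e_3$ other than $x$ as $p_0,p_1,\dots$, in
order of their distance to $x$. Then $|p_k-x|\le\sqrt k+1$. The \emph{$k$-th
ray} is the lattice half-line which starts at $p_k$, is parallel to $e_1$, and
leads away from $y$. The rays are disjoint, lie in $\Pi\setminus\{x,y\}$, and
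stay at distance at least $R$ from $y$.

Starting from $Q_0=\varnothing$, we obtain $Q_{k+1}$ by adding to $Q_k$ at most
one site of the $k$-th ray, in such a way that
\begin{equation}\label{eq:greedy}
0\le D_{Q_k}(x)\le\eps(1-c)^k .
\end{equation}
Suppose \eqref{eq:greedy} holds for $k$, and write $D=D_{Q_k}(x)$. If $D=0$,
add nothing. Otherwise add the first site $z$ of the ray for which
$\lam G_{Q_k}(x,z)^2\le D$. Such a site exists by \eqref{eq:G}, and it is not
$p_k$, by \eqref{eq:G} and \eqref{eq:eps}. Comparing $z$ with its predecessor
by \eqref{eq:Harnack}, we get $\lam G_{Q_k}(x,z)^2\ge D/(4\lam^2)$. By
\eqref{eq:flip}, the detuning of $x$ drops by an amount between $cD$ and $D$.
This proves \eqref{eq:greedy} for $k+1$.

The other well is hardly affected. By \eqref{eq:flip} and \eqref{eq:G}, for
all $k$,
\[
|D_{Q_k}(y)|\le\lam\sum_{|z|\ge R}(16/\lam)^{2|z|}\le(2\lam)^{-R-1}
\]
once $R$ is large, because $(16/\lam)^2<(2\lam)^{-1}$. By \eqref{eq:greedy},
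also $|D_{Q_k}(x)|\le(2\lam)^{-R-1}$ for large $k$. Since
$(2\lam)^{-R-1}\le G_{Q_k}(x,y)$, we can take $Q=Q_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

Take $x,y,E,Q$ from Lemma~\ref{lem:tune}. Let $\sigma$ equal $1$ on $Q$, $2$ on
$\{x,y\}$ and $0$ elsewhere. Put $\tau=G_Q(x,y)>0$ and $\zeta=E+i\tau/2$. Let
$\Gamma$ and $\Gamma'$ be the $2\times2$ blocks, on the sites $x,y$, of
$(\zeta-H^Q)^{-1}$ and $(\zeta-H^\sigma)^{-1}$, and let $W=\diag(W_x,W_y)$. The
resolvent identity $\Gamma'=\Gamma+\Gamma W\Gamma'$ can be rewritten as
\[
(W^{-1}-\Gamma)(W+W\Gamma'W)=1 .
\]
The resolvents of $H^Q$ at $E$ and at $\zeta$ have norm at most $1$, so they
differ by at most $\tau/2$ in norm. Thus all entries of $W^{-1}-\Gamma$ have
modulus at most $3\tau/2$, and the off-diagonal ones have modulus at least
$\tau/2$. By Cramer's rule,
\[
W_xW_y\,|\Gamma'(x,y)|\ge\frac{\tau/2}{2(3\tau/2)^2}=\frac1{9\tau}.
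\]
The function $f(s)=\frac\tau2(\zeta-s)^{-1}$ is continuous on $\DR$, has
$\|f\|_\infty=1$, and satisfies
\[
|\langle\delta_x\,|\,f(H^\sigma)\,|\,\delta_y\rangle|
\ge\frac1{18\,W_xW_y}>\frac1{20\lam^2}.
\]
By Lemma~\ref{lem:patterns}, $f(H^\sigma)$ is a strong limit of translates of
$f(H(\om_*;\theta))$. So the matrix element of $f(H(\om_*;\theta))$ at some
translate of the pair $(x,y)$ also exceeds $1/(20\lam^2)$ in modulus. As
$\|x-y\|$ can be arbitrarily large, the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{BG00} J. Bourgain and M. Goldstein, \emph{On nonperturbative
localization with quasi-periodic potential}, Ann. of Math. \textbf{152} (2000),
835--879.

\bibitem{BK05} J. Bourgain and C. Kenig, \emph{On localization in the
continuous Anderson--Bernoulli model in higher dimension}, Invent. Math.
\textbf{161} (2005), 389--426.

\bibitem{C09} V. Chulaevsky, \emph{Grand Ensembles of deterministic operators.
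II. Localization for generic `haarsh' potentials}, arXiv:0907.1494.

\bibitem{C12} V. Chulaevsky, \emph{Anderson localization for generic
deterministic operators}, J. Funct. Anal. \textbf{262} (2012), 1230--1250;
arXiv:1101.4892.

\bibitem{C14} V. Chulaevsky, \emph{Uniform Anderson localization, unimodal
eigenstates and simple spectra in a class of ``haarsh'' deterministic
potentials}, J. Funct. Anal. \textbf{267} (2014), 4280--4320; arXiv:1307.7047.

\bibitem{C24} V. Chulaevsky, \emph{Uniform decay of unimodal states and
non-local Minami estimates for a class of Fermionic Anderson models with
deterministic potentials}, J. Spectr. Theory \textbf{14} (2024), 891--931.

\bibitem{RJLS96} R. del Rio, S. Jitomirskaya, Y. Last and B. Simon,
\emph{Operators with singular continuous spectrum, IV. Hausdorff dimensions,
rank one perturbations, and localization}, J. Anal. Math. \textbf{69} (1996),
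153--200.

\bibitem{DK89} H. von Dreifus and A. Klein, \emph{A new proof of localization
in the Anderson tight binding model}, Comm. Math. Phys. \textbf{124} (1989),
285--299.

\bibitem{Ek74} I. Ekeland, \emph{On the variational principle}, J. Math. Anal.
Appl. \textbf{47} (1974), 324--353.

\bibitem{EK16} A. Elgart and A. Klein, \emph{An eigensystem approach to
Anderson localization}, J. Funct. Anal. \textbf{271} (2016), 3465--3512.

\bibitem{FMSS85} J. Fr\"ohlich, F. Martinelli, E. Scoppola and T. Spencer,
\emph{Constructive proof of localization in the Anderson tight binding model},
Comm. Math. Phys. \textbf{101} (1985), 21--46.

\bibitem{FSW90} J. Fr\"ohlich, T. Spencer and P. Wittwer, \emph{Localization
for a class of one-dimensional quasi-periodic Schr\"odinger operators}, Comm.
Math. Phys. \textbf{132} (1990), 5--25.

\bibitem{JLO19} T. J\"ager, D. Lenz and C. Oertel, \emph{Model sets with
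positive entropy in Euclidean cut and project schemes}, arXiv:1605.01167.

\bibitem{JL18} S. Jitomirskaya and W. Liu, \emph{Universal hierarchical
structure of quasiperiodic eigenfunctions}, Ann. of Math. \textbf{187} (2018),
721--776.

\bibitem{JMS81} G. Jona-Lasinio, F. Martinelli and E. Scoppola, \emph{New
approach to the semiclassical limit of quantum mechanics. I}, Comm. Math. Phys.
\textbf{80} (1981), 223--254.

\bibitem{K08} W. Kirsch, \emph{An invitation to random Schr\"odinger
operators}, in: Random Schr\"odinger operators, Panor. Synth\`eses \textbf{25},
Soc. Math. France, 2008, 1--119.

\bibitem{Ko75} A. V. Kochergin, \emph{On mixing in special flows over a
shifting of segments and in smooth flows on surfaces}, Mat. Sb. \textbf{96}
(1975), 471--502.

\bibitem{Sin87} Ya. G. Sinai, \emph{Anderson localization for one-dimensional
difference Schr\"odinger operator with quasiperiodic potential}, J. Statist.
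Phys. \textbf{46} (1987), 861--909.

\bibitem{St00} P. Stollmann, \emph{Wegner estimates and localization for
continuum Anderson models with some singular distributions}, Arch. Math.
\textbf{75} (2000), 307--311.

\bibitem{W81} F. Wegner, \emph{Bounds on the density of states in disordered
systems}, Z. Phys. B \textbf{44} (1981), 9--15.

\end{thebibliography}

\end{document}
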